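\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title[Erasure-resilient codes]{On the erasure-resilient code problem of Chee, Colbourn and Ling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(c,k,\ell)$ be the largest number of information bits in a systematic binary linear code with $c$ check bits in which each information bit enters exactly $k$ checks and all erasures of at most $\ell$ bits, apart from the unavoidable exceptions, can be corrected. In 2000, Chee, Colbourn and Ling showed that $F(c,k,\ell)=O(c^t)$ for $k\le\ell\le 2k-1$, where $t=k+1-\lfloor \ell/2\rfloor$, and left the growth rate open in general. We prove that, for $k\ge4$, we have $F(c,k,\ell)=(1+o(1))\binom ct/\binom kt$ if and only if $2t\le k+1$. This determines the asymptotics for all $\ell\ge k+2$. In the remaining cases we show that the exponent is $(k+1)/2+\Theta(1/k)$. Consequently, the bound $O(c^t)$ is then too large by a power of $c$ for $k=5$ and for every $k\ge7$.
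\end{abstract}

\maketitle

\section{Introduction}

Consider a binary linear code with parity-check matrix $[\,A\mid I_c\,]$. The columns of $A$ correspond to \emph{information bits} and those of the identity matrix to \emph{check bits}. An \emph{erasure} is a set of columns, and it is \emph{correctable} if these columns are linearly independent over $\mathbb F_2$. Hellerstein, Gibson, Karp, Katz and Patterson~\cite{HGKKP} studied such codes as a way of protecting large disk arrays against failures. There, the weight of a column of $A$ is the number of check disks that must be rewritten whenever the corresponding information disk changes. If all erasures of size $k$ are to be correctable, then these weights must be at least $k$, so one asks for codes in which they all equal $k$.

No such code can recover from the loss of an information bit together with its $k$ check bits. An erasure containing such a set is called \emph{bad}. Following Chee, Colbourn and Ling~\cite{CCL}, we call the code \emph{$(k,\ell)$-erasure-resilient} if all columns of $A$ have weight $k$ and every erasure of size at most $\ell$ is correctable or bad. Let $F(c,k,\ell)$ be the maximum number of columns of $A$ in such a code. For $\ell\ge 2k$ the columns must have disjoint supports, so from now on we assume
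\begin{equation}\label{eq:range}
k\ge3,\qquad k\le\ell\le2k-1,\qquad t=k+1-\lfloor\ell/2\rfloor.
\end{equation}

The supports of two columns of $A$ cannot share $t$ elements (see Section~\ref{sec:prelim}). This gives the \emph{packing bound}
\begin{equation}\label{eq:packing}
F(c,k,\ell)\le\binom ct\Big/\binom kt .
\end{equation}
The general estimates of~\cite{CCL} are $F(c,k,\ell)=\Omega(c^{(2k+1-\ell)/4})$ and $F(c,k,\ell)=O(c^t)$. Their exponents differ by a factor of about two, which leaves the following problem.

\begin{problem}[see~\cite{CCL}]\label{prob}
For fixed $k$ and $\ell$, determine the growth of $F(c,k,\ell)$ as $c\to\infty$. In particular, is the packing bound tight?
\end{problem}

Chee, Colbourn and Ling found the order of magnitude for $k\le4$. The case $(k,\ell)=(3,5)$ leads to anti-Pasch Steiner triple systems, whose existence was settled by Grannell, Griggs and Whitehead~\cite{GGW}. M\"uller and Jimbo~\cite{MJ} used affine spaces to attain~\eqref{eq:packing} for infinitely many $c$ when $k$ is an odd prime power and $\ell=2k-1$.

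The answer to Problem~\ref{prob} depends on whether $2t\le k+1$. This inequality holds precisely when $\ell\ge k+2$, or $\ell=k+1$ and $k$ is odd. Our first result solves the problem throughout this range.

\begin{theorem}\label{thm:sharp}
If $2t\le k+1$, then
\[
F(c,k,\ell)=(1+o(1))\binom ct\Big/\binom kt .
\]
Moreover, \eqref{eq:packing} is an equality for every sufficiently large $c$ such that $\binom{k-i}{t-i}$ divides $\binom{c-i}{t-i}$ for all $0\le i<t$.
\end{theorem}

The remaining cases are $\ell=k$, which is the basic setting of~\cite{HGKKP}, and $\ell=k+1$ with $k$ even. Here we locate the exponent in an interval of length less than $4/k$.

\begin{theorem}\label{thm:diagonal}
Suppose that $k\ge4$ and $2t>k+1$. Let $J$ be the largest power of two with $J\le k$. Put $\gamma=\frac1{2k-2}$ if $k$ is even and $\gamma=\frac1{k-2}$ if $k$ is odd. Then
\[
\Omega\big(c^{\frac{k+1}2+\gamma}\big)\le F(c,k,\ell)\le 4^k c^{\frac{k+1}2+\frac2J}.
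\]
\end{theorem}

The closest earlier work on this case concerns sparse parity-check matrices. Let $N(c,j,k)$ be the largest number of vectors in $\mathbb F_2^c$ of weight at most $k$ of which any $j$ are independent, so that $F(c,k,\ell)\le N(c,j,k)$ for $j\le k$. Lefmann, Pudl\'ak and Savick\'y~\cite{LPS} proved that $N(c,j,k)=O(c^{\lceil jk/(j-1)\rceil/2})$ when $j$ is a power of two. The resulting exponent for $F$ is never smaller than $k/2+1$. It agrees with ours for $k\in\{4,5,6\}$ and is larger for every $k\ge7$. Longer dependencies are the subject of work by Naor and Verstra\"ete~\cite{NV} and of the recent proofs of the hypergraph Moore bound~\cite{BKNPW,SH}.

In the range of Theorem~\ref{thm:diagonal}, we have $t=\frac{k+1}2+\frac12$ for even $k$ and $t=\frac{k+1}2+1$ for odd $k$. The upper bound therefore beats~\eqref{eq:packing} by a power of $c$ unless $k\in\{4,6\}$. For these two values we gain a constant factor.

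\begin{theorem}\label{thm:small}
Let $k\in\{4,6\}$ and $\ell\in\{k,k+1\}$. Then $F(c,k,\ell)\le(\alpha_k+o(1))\binom ct/\binom kt$, where $\alpha_4=\sqrt{2/3}$ and $\alpha_6=\sqrt{3/20}$.
\end{theorem}

Together, the three theorems give the following classification.

\begin{cor}\label{cor}
Let $k\ge4$. The packing bound is asymptotically attained if and only if $2t\le k+1$. For $k\notin\{4,6\}$, the same condition is necessary and sufficient for $F(c,k,\ell)=\Theta(c^t)$.
\end{cor}

We do not determine the exact exponent in Theorem~\ref{thm:diagonal}, and we do not decide whether $F(c,6,6)$ and $F(c,6,7)$ have order $c^4$.

\subsection*{Notation and terminology.}
A \emph{$k$-graph} on $[c]=\{1,\dots,c\}$ is a set of $k$-element subsets of $[c]$, called edges. For a set $S$ of edges, $v(S)$ is the size of their union, and $\sigma(S)$ is the set of vertices lying in an odd number of them. We put
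\[
w(S)=|S|+|\sigma(S)|.
\]
Symmetric difference is written as $\triangle$. Asymptotic notation refers to $c\to\infty$, with implicit constants depending only on $k$ and $\ell$.

\subsection*{Overview of the proof and plan of the paper.}
In Section~\ref{sec:prelim} we restate the problem as one about $k$-graphs in which $w(S)>\ell$ whenever $|S|\ge2$. A set of edges violating this condition covers most of its vertices at least twice, so it spans few vertices. When $2t\le k+1$, it spans so few that it cannot occur in a partial Steiner system of large girth. Theorem~\ref{thm:sharp} then follows from known existence results for such systems. This deduction is in Section~\ref{sec:lower}, along with a random construction for the other range.

The upper bounds are proved in Section~\ref{sec:upper}. We look at the sets $S$ of even size for which $w(S)$ is as small as the resilience condition permits. If two of them have sufficiently overlapping sets $\sigma(S)$, then they are disjoint, and their union is again such a set. This lets us double the size repeatedly, squaring a normalised count each time, until we reach a size at which the count is easy to bound from above.

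\section{Preliminaries}\label{sec:prelim}

Call a $k$-graph $H$ \emph{$\ell$-resilient} if $w(S)\ge\ell+1$ for every $S\subseteq H$ with $|S|\ge2$. The following reformulation comes from~\cite{CCL}. We include its short proof.

\begin{lemma}\label{lem:translate}
$F(c,k,\ell)$ is the maximum number of edges in an $\ell$-resilient $k$-graph on $[c]$.
\end{lemma}

\begin{proof}
Two equal columns form an erasure which is neither correctable nor bad. We may therefore identify $A$ with the $k$-graph $H$ formed by the supports of its columns. For non-empty $S\subseteq H$, let $Z(S)$ consist of the information columns in $S$ and the check columns indexed by $\sigma(S)$. Then $|Z(S)|=w(S)$, and the sets $Z(S)$ are exactly the non-empty sets of columns with sum zero. An erasure is bad precisely when it contains $Z(\{e\})$ for some edge $e$.

Suppose that $H$ is $\ell$-resilient. An uncorrectable erasure of size at most $\ell$ contains some $Z(S)$ with $w(S)\le\ell$. Then $|S|=1$, so the erasure is bad.

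Conversely, suppose that $H$ is not $\ell$-resilient, and take a smallest $S$ with $|S|\ge2$ and $w(S)\le\ell$. If $Z(S)$ contains $Z(\{e\})$, then $w(S\setminus\{e\})=w(S)-k-1$. Minimality forces $|S|=2$, and hence $w(S)=2k+2>\ell$, a contradiction. So $Z(S)$ is neither correctable nor bad.
\end{proof}

For distinct edges $e,f$ of an $\ell$-resilient $k$-graph, we have $2+2(k-|e\cap f|)\ge\ell+1$, that is, $|e\cap f|\le t-1$. This proves~\eqref{eq:packing}.

Call a $k$-graph $H$ \emph{$(t,g)$-sparse} if $v(S)\ge(k-t)|S|+t+1$ for every $S\subseteq H$ with $2\le|S|\le g$. The next theorem was obtained independently by Delcourt and Postle and by Glock, Joos, Kim, K\"uhn and Lichev, as an application of conflict-free hypergraph matchings.

\begin{theorem}[\cite{DP22,GJKKL}]\label{thm:approx}
For fixed $k>t\ge2$ and $g\ge2$, there are $(t,g)$-sparse $k$-graphs on $[c]$ with $(1-o(1))\binom ct/\binom kt$ edges.
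\end{theorem}

Its exact counterpart is due to Kwan, Sah, Sawhney and Simkin~\cite{KSSS} for triple systems and to Delcourt and Postle in general. We need it only for the last assertion of Theorem~\ref{thm:sharp}.

\begin{theorem}[\cite{DP24}]\label{thm:exact}
Fix $k>t\ge2$ and $g\ge2$. If $c$ is sufficiently large and $\binom{k-i}{t-i}$ divides $\binom{c-i}{t-i}$ for all $0\le i<t$, then there is a $(t,g)$-sparse $k$-graph on $[c]$ in which every $t$-set lies in exactly one edge.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Locally sparse hypergraphs have been used to build several other kinds of codes, for instance by Shangguan and Tamo~\cite{ST}. In our setting, the link is the following count. If $v_1(S)$ is the number of vertices lying in exactly one edge of $S$, then summing degrees gives $k|S|\ge v_1(S)+2(v(S)-v_1(S))$. Hence
\begin{equation}\label{eq:odd}
|\sigma(S)|\ge v_1(S)\ge2v(S)-k|S|.
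\end{equation}

\begin{lemma}\label{lem:sparse}
Suppose that $2t\le k+1$ and that $H$ is a $(t,\ell)$-sparse $k$-graph. Then $|S|+v_1(S)\ge\ell+1$ for every $S\subseteq H$ with $|S|\ge2$. In particular, $H$ is $\ell$-resilient.
\end{lemma}

\begin{proof}
Put $j=|S|$. We may assume that $j\le\ell$. By~\eqref{eq:odd} and sparseness,
\[
j+v_1(S)\ge j+2\big((k-t)j+t+1\big)-kj=(k+1-2t)j+2t+2.
\]
The coefficient of $j$ is non-negative and $j\ge2$. The right-hand side is therefore at least
\[
2(k+1-t)+2=2\lfloor\ell/2\rfloor+2\ge\ell+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By~\eqref{eq:range} and the hypothesis, $2\le t\le(k+1)/2<k$. Apply Theorems~\ref{thm:approx} and~\ref{thm:exact} with $g=\ell$. The resulting $k$-graphs are $\ell$-resilient by Lemma~\ref{lem:sparse}. Both assertions now follow from Lemma~\ref{lem:translate} and~\eqref{eq:packing}.
\end{proof}

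For the rest of the paper, let
\[
u=\lfloor k/2\rfloor+1.
\]
Since $|\sigma(S)|\equiv k|S|\pmod2$, the number $w(S)$ is even whenever $|S|$ is even. The next proof is a deletion argument of the kind used in~\cite{LPS}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:diagonal}]
The hypothesis $2t>k+1$, together with $\ell\ge k$, gives $\lfloor\ell/2\rfloor=u-1$. For both parities of $k$, the definition of $\gamma$ is equivalent to
\begin{equation}\label{eq:gamma}
u-1+(2u-2)\gamma=\frac{k+1}2+\gamma.
\end{equation}

Split $[c]$ into $k$ parts of size at least $c/(2k)$. Let $\varepsilon\in(0,1)$ be a small constant. Select each $k$-set meeting all parts independently with probability
\[
p=\varepsilon c^{-\frac{k-1}2+\gamma}.
\]
The expected number of selected edges is at least $\varepsilon(2k)^{-k}c^{\frac{k+1}2+\gamma}$.

Call a set $S$ of such $k$-sets a \emph{violation} if $|S|\ge2$ and $w(S)\le\ell$. If $|S|\ge3$ is odd, then $\sigma(S)$ meets every part, so $w(S)\ge k+3>\ell$. Thus a violation has even size $j$. By parity, it satisfies $w(S)\le2u-2$, and in particular $j\le2u-2$. Now~\eqref{eq:odd} gives
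\[
v(S)\le\frac{kj+(2u-2-j)}2=\frac{k-1}2\,j+u-1.
\]
The expected number of violations among the selected edges is therefore at most
\[
\sum_{j=2}^{2u-2}O\big(c^{\frac{k-1}2j+u-1}p^j\big)
=\sum_{j=2}^{2u-2}O\big(\varepsilon^jc^{u-1+j\gamma}\big)
=O\big(\varepsilon^2c^{\frac{k+1}2+\gamma}\big),
\]
where we used~\eqref{eq:gamma}. Deleting one edge from each violation leaves an $\ell$-resilient $k$-graph. If $\varepsilon$ is small enough in terms of $k$, its expected size is $\Omega(c^{\frac{k+1}2+\gamma})$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Throughout this section, $k\ge4$ and $H$ is a $k$-resilient $k$-graph on $[c]$. As $\ell\ge k$, it suffices to bound $|H|$. Repeatedly pairing sets with a large intersection is an idea from~\cite{LPS}. What we add is the use of the lower bound on $w$ at every stage of the pairing.

\medskip\noindent
\textbf{Step 1: Tight sets.}
The least even integer exceeding $k$ is $2u$. Hence
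\begin{equation}\label{eq:even}
w(S)\ge2u\quad\text{for every non-empty $S\subseteq H$ of even size.}
\end{equation}
Call such a set $S$ \emph{tight} if $w(S)=2u$, and let $N_j$ be the number of tight sets of size $j$.

\begin{lemma}\label{lem:tight}
Let $S$ and $S'$ be distinct tight sets. Then $|\sigma(S)\cap\sigma(S')|\le u$. If equality holds, then $S\cap S'=\emptyset$ and $S\cup S'$ is tight.
\end{lemma}

\begin{proof}
The set $S\triangle S'$ is non-empty and has even size, and $\sigma(S\triangle S')=\sigma(S)\triangle\sigma(S')$. By~\eqref{eq:even},
\[
2u\le w(S\triangle S')=4u-2|S\cap S'|-2|\sigma(S)\cap\sigma(S')|.
\]
Both assertions follow.
\end{proof}

\noindent
\textbf{Step 2: Doubling.}
We normalise our counts by setting
\[
x=|H|\,c^{-\frac{k+1}2},\qquad y_j=N_j\,c^{-u},\qquad K=4^k.
\]

\begin{lemma}\label{lem:double}
If $x\ge K$, then $y_j\ge K(x/K)^j$ for every power of two $j$ with $2\le j\le J/2$.
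\end{lemma}

\begin{proof}
We use the following consequence of convexity. If each of $N$ objects receives one of at most $M$ labels and $N\ge2M$, then at least $\frac N2(\frac NM-1)\ge\frac{N^2}{4M}$ unordered pairs receive equal labels.

For $j=2$, label every edge with one of its subsets of size $\lceil k/2\rceil$. There are at most $c^{\lceil k/2\rceil}$ labels, and $|H|\ge2c^{\lceil k/2\rceil}$ because $x\ge2$. Two edges $e,f$ with the same label satisfy $w(\{e,f\})\le2+2\lfloor k/2\rfloor=2u$, so they form a tight set by~\eqref{eq:even}. Since $\lceil k/2\rceil+u=k+1$, we obtain
\[
y_2\ge\frac{|H|^2}{4c^{k+1}}=\frac{x^2}4\ge K(x/K)^2.
\]

Now suppose that the assertion holds for $j$ and that $2j\le J/2$. Then $j\le k/4$, so every tight set $S$ of size $j$ has $|\sigma(S)|=2u-j\ge u$. Label $S$ with a $u$-subset of $\sigma(S)$. As $y_j\ge K\ge2$, at least $N_j^2/(4c^u)$ pairs receive equal labels. By Lemma~\ref{lem:tight}, the union of each such pair is a tight set of size $2j$. A given set of size $2j$ arises from at most $4^j$ pairs. Consequently,
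\[
y_{2j}\ge\frac{y_j^2}{4^{j+1}}\ge\frac{y_j^2}K\ge K(x/K)^{2j}.\qedhere
\]
\end{proof}

\noindent
\textbf{Step 3: The final count.}
Let $j$ be even with $2\le j\le u-1$. For every tight set $S$ of size $j$, the set $\sigma(S)$ has $2u-j\ge u+1$ elements. By Lemma~\ref{lem:tight}, no $(u+1)$-set is contained in $\sigma(S)$ for two different tight sets $S$. Therefore
\begin{equation}\label{eq:final}
N_j\binom{2u-j}{u+1}\le\binom c{u+1}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:diagonal}]
We must show that $x\le Kc^{2/J}$, so we may assume that $x\ge K$. The number $j=J/2$ is even and satisfies $2\le j\le\lfloor k/2\rfloor=u-1$. Thus~\eqref{eq:final} gives $y_{J/2}\le c$. By Lemma~\ref{lem:double}, we have $(x/K)^{J/2}\le c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $k=2h$, so that $t=u=h+1$. Let
\[
d=|H|\binom kh\Big/\binom ch
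\]
be the average number of edges containing an $h$-set. We may assume that $d\ge1$. By~\eqref{eq:even}, two edges share at most $h$ vertices, and they form a tight set when they share exactly $h$. Convexity gives $N_2\ge\binom ch d(d-1)/2$. Combining this with~\eqref{eq:final} for $j=2$, we find that
\[
d(d-1)\le\frac{2c^2}{(h+1)(h+2)\binom{2h}{h+2}}.
\]
The ratio of $|H|$ to $\binom ct/\binom kt$ equals $dh/(c-h)$. Its square is therefore at most
\[
\frac{2h^2}{(h+1)(h+2)\binom{2h}{h+2}}+o(1).
\]
The fraction equals $2/3$ for $h=2$ and $3/20$ for $h=3$.
\end{proof}

\section{Concluding remarks}

The codes in Theorem~\ref{thm:sharp} can be decoded one bit at a time. Consider an erasure of size at most $\ell$ which is not bad, and let $S$ be its set of information bits. If $|S|\ge2$, then by Lemma~\ref{lem:sparse} more than $\ell-|S|$ checks involve exactly one member of $S$, so one of these check bits has survived. If $|S|=1$, such a check bit exists because the erasure is not bad. In either case a single parity equation restores an information bit, and we can repeat. Once $S$ is empty, the lost check bits are recomputed.

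By Corollary~\ref{cor} and the results of~\cite{CCL} for $k\le4$, the only value of $k$ for which we do not know exactly when the packing bound has the correct order is $k=6$. For $\ell\in\{6,7\}$, our results place the exponent of $F(c,6,\ell)$ between $18/5$ and $4$. More generally, it remains to close the gap in Theorem~\ref{thm:diagonal}. The smallest case not settled here is $F(c,5,5)$, whose exponent lies between $10/3$ and $7/2$.

\begin{thebibliography}{99}

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{The hypergraph Moore bound}, arXiv:2607.14068.

\bibitem{CCL} Y.~M. Chee, C.~J. Colbourn and A.~C.~H. Ling, \emph{Asymptotically optimal erasure-resilient codes for large disk arrays}, Discrete Appl. Math. \textbf{102} (2000), 3--36.

\bibitem{DP22} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

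\bibitem{DP24} M.~Delcourt and L.~Postle, \emph{Proof of the high girth existence conjecture via refined absorption}, arXiv:2402.17856.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph matchings}, J. London Math. Soc. \textbf{109} (2024), e12899.

\bibitem{GGW} M.~J. Grannell, T.~S. Griggs and C.~A. Whitehead, \emph{The resolution of the anti-Pasch conjecture}, J. Combin. Des. \textbf{8} (2000), 300--309.

\bibitem{HGKKP} L.~Hellerstein, G.~A. Gibson, R.~M. Karp, R.~H. Katz and D.~A. Patterson, \emph{Coding techniques for handling failures in large disk arrays}, Algorithmica \textbf{12} (1994), 182--208.

\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney and M.~Simkin, \emph{High-girth Steiner triple systems}, Ann. of Math. \textbf{200} (2024), 1059--1156.

\bibitem{LPS} H.~Lefmann, P.~Pudl\'ak and P.~Savick\'y, \emph{On sparse parity check matrices}, Des. Codes Cryptogr. \textbf{12} (1997), 107--130.

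\bibitem{MJ} M.~M\"uller and M.~Jimbo, \emph{Erasure-resilient codes from affine spaces}, Discrete Appl. Math. \textbf{143} (2004), 292--297.

\bibitem{NV} A.~Naor and J.~Verstra\"ete, \emph{Parity check matrices and product representations of squares}, Combinatorica \textbf{28} (2008), 163--185.

\bibitem{SH} A.~Schmidhuber and M.~B. Hastings, \emph{A spectral proof of the hypergraph Moore bound}, arXiv:2607.26028.

\bibitem{ST} C.~Shangguan and I.~Tamo, \emph{Sparse hypergraphs with applications to coding theory}, SIAM J. Discrete Math. \textbf{34} (2020), 1493--1504.

\end{thebibliography}

\end{document}
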